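\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{A Structural Theorem for Convex Polygons\\ With Many Repeated Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r(t)$ count the pairs of vertices of a convex $n$-gon at distance $t$. We prove the following.
\begin{itemize}
\item For all large $n$, the sum $\sum_t r(t)^2$ is maximised by the regular $n$-gon and by no other convex $n$-gon.
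\item In any convex $n$-gon, all but an arbitrarily small multiple of $n^3$ of this sum comes from concentric circles, each containing a positive proportion of the vertices.
\end{itemize}
The first statement confirms a conjecture of Erd\H{o}s and Fishburn for large $n$. We use convexity to turn repeated distances into very rich rigid motions, and then apply the structural theorem of Mansfield and Passant.
\end{abstract}

\section{Introduction}

In his first paper on distances, Erd\H{o}s \cite{E46} conjectured that the vertices of a convex $n$-gon determine at least $\lfloor n/2\rfloor$ distinct distances, the number given by the regular $n$-gon. This was proved by Altman \cite{Alt}. It is harder to understand how often these distances can repeat. Edelsbrunner and Hajnal \cite{EH} found polygons in which one distance occurs $2n-7$ times, so the regular polygon does not have the largest single multiplicity. F\"uredi \cite{Fu} gave the upper bound $O(n\log n)$.

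Erd\H{o}s and Fishburn \cite{EF} considered all the multiplicities at once. We say that $P\subset\R^2$ is in \emph{convex position} if it is the vertex set of a convex polygon and no three of its points are collinear. A \emph{segment} is an unordered pair of distinct points of $P$. Let $r(t)$ be the number of segments of length $t$, and define the \emph{distance energy}
\[
E(P)=\sum_{t>0} r(t)^2 .
\]
For the regular $n$-gon $R_n$ every distance occurs $n$ times, except that for even $n$ the diameter occurs $n/2$ times. Thus
\begin{equation}\label{eq:polygon}
E(R_n)=\frac{n^2(n-1)}{2}\quad (n\text{ odd}),\qquad
E(R_n)=\frac{n^2(n-1)}{2}-\frac{n^2}{4}\quad (n\text{ even}).
\end{equation}
Erd\H{o}s and Fishburn conjectured that the following question has a positive answer, see also \cite[Problem 94]{Bloom}.

\begin{question}\label{q:EF}(Erd\H{o}s--Fishburn)
Apart from small values of $n$, does the regular $n$-gon have the largest distance energy among all sets of $n$ points in convex position?
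\end{question}

By Cauchy--Schwarz, a positive answer implies Altman's theorem for the same $n$. Lefmann and Thiele \cite{LT} showed that $E(P)\le \frac34n^2(n-1)$ whenever no three points are collinear. Their argument bounds the energy by counting isosceles triangles. Inserting Dumitrescu's count \cite{Du} for convex polygons gives the leading term $\frac{17}{24}n^3$, and the count of Nivasch, Pach, Pinchasi and Zerbib \cite{NPPZ} lowers this constant slightly. We know of no better bound in the literature. This route cannot go below $\frac58n^3$, as there are convex polygons with about $\frac34n^2$ isosceles triangles \cite{NPPZ}. We answer Question \ref{q:EF} for all large $n$.

\begin{theorem}\label{thm:main}
There is an $n_0$ such that every set $P$ of $n\ge n_0$ points in convex position satisfies $E(P)\le E(R_n)$, with equality only if $P$ is the vertex set of a regular polygon.
\end{theorem}

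We do not compute $n_0$, and our proof says nothing about smaller $n$. Theorem \ref{thm:main} comes from a description of where the energy of any convex polygon lies. To state it we need some terminology.

\begin{definition}
A \emph{repetition} is an ordered pair of segments of equal length, so that $P$ has exactly $E(P)$ repetitions. A circle is \emph{$\delta$-rich} if it contains at least $\delta|P|$ points of $P$. A segment has \emph{type} $\{\rho,\sigma\}$, with respect to $\delta$, if its two ends lie on concentric $\delta$-rich circles of radii $\rho$ and $\sigma$ respectively. The two circles may coincide.
\end{definition}

\begin{theorem}\label{thm:structure}
For every $\varepsilon>0$ there is a $\delta>0$ such that the following holds for all large $n$. If $P$ is a set of $n$ points in convex position, then in all but $\varepsilon n^3$ of its repetitions the two segments have a common type with respect to $\delta$.
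\end{theorem}

In particular, a convex polygon whose energy has order $n^3$ has a positive proportion of its vertices on a circle. We also find that the behaviour in the Edelsbrunner--Hajnal example is confined to few distances.

\begin{corollary}\label{cor:heavy}
Fix $\eta>0$. Among $n$ points in convex position, only $o(n)$ distances occur more than $(1+\eta)n$ times.
\end{corollary}

Our starting point is the work of Mansfield and Passant \cite{MP} on sets with few congruence classes of triangles. Working in the framework of Elekes--Sharir \cite{ES} and Guth--Katz \cite{GK}, they show that the triangle energy of such a set forces many rigid motions which each preserve a positive proportion of the set. They then use the affine group to deduce that the set has a rich line or circle. They point out that the first half of this argument breaks down for distances. We show that it can be repaired in convex position, where the line alternative is also impossible.

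The proof has four steps.
\begin{enumerate}
\item[\textbf{Step 1}] (Convexity gives monotone arcs) Cut the polygon into many arcs. For almost every pair of arcs, one of them is traversed at strictly monotone distance from each point of the other.
\item[\textbf{Step 2}] (Monotone arcs give many rich actions) A typical repetition $|ab|=|cd|$ persists when $b$ and $d$ are moved to suitable nearby vertices. Three such equations determine an affine map taking $a$ to $c$. Away from rich circles, this map is almost always a very rich isometry.
\item[\textbf{Step 3}] (Rich actions give concentric circles) The theorem of Mansfield and Passant places $a$ and $c$ on rich circles. The affine map then places $b$ and $d$ on concentric ones.
\item[\textbf{Step 4}] (Structure in $P$) Several circles give less energy than one. On one circle we find a coset of the roots of unity, and show that any departure from it loses energy.
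\end{enumerate}

Several of the ingredients have antecedents. Step 1 rests on the fact that a quadrilateral cannot have four acute angles, which is familiar from work on unit distances in convex position \cite{Fu}. The use of neighbours in an ordering in Step 2 follows Solymosi--Zahl \cite{SZ} and Konyagin--Passant--Rudnev \cite{KPR}, who applied it to angles in convex position. The conics arising in that step are those of Ivory's classical theorem on confocal conics. The special role of concentric circles was identified by Pach and de Zeeuw \cite{PdZ} for points on algebraic curves. Recently Bhowmick, Roche-Newton and Warren \cite{BRW} showed that the regular polygon is extremal for distinct angles when $n$ is large. We do not use their result.

Apart from Step 1, we use convexity almost entirely through the absence of collinear triples. This suggests the following question.

\begin{question}
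Is $E(P)\le(\frac12+o(1))n^3$ for every set of $n$ points with no three collinear?
\end{question}

A positive answer would give the asymptotic form of Szemer\'edi's conjecture that such sets determine at least $\lfloor n/2\rfloor$ distances. See \cite{AB} for recent work on that problem.

\section{Convexity Gives Monotone Arcs}\label{sec:arcs}

From now on $P$ is a set of $n$ points in convex position. For a set $G$ of segments, let $r_G(t)$ be the number of its members of length $t$, and put $E(G)=\sum_t r_G(t)^2$. We begin with the bound of Lefmann and Thiele, together with a variant that has the same proof.

\begin{lemma}\label{lem:LT}
We have $E(P)\le n^3$. If $X\subseteq P$ and $G$ is the set of segments with an end in $X$, then $E(G)\le 3|X|n^2$.
\end{lemma}

\begin{proof}
Let $k(a,t)$ be the number of points of $P$ at distance $t>0$ from $a$. A perpendicular bisector contains at most two points of $P$, so
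\[
\sum_{a\in P}\sum_t k(a,t)^2\le n(n-1)+2n(n-1)\le 3n^2 .
\]
Now apply Cauchy--Schwarz to $2r(t)=\sum_{a\in P}k(a,t)$ and to $r_G(t)\le\sum_{a\in X}k(a,t)$.
\end{proof}

It follows that, for any set $G$ of segments, the number of repetitions using a member of $G$ is at most
\begin{equation}\label{eq:discard}
2\sum_t r_G(t)r(t)\le 2n^{3/2}E(G)^{1/2}.
\end{equation}

Number the points of $P$ from $1$ to $n$ anticlockwise. Given $m$ with $2\le m\le n/2$, divide them into $m$ intervals, called \emph{arcs}, each having between $2$ and $2n/m$ points. An arc is \emph{monotone from} a point $x$ if the distance from $x$ strictly increases, or strictly decreases, along the arc. A pair of distinct arcs is \emph{tame} if one of the two is monotone from every point of the other.

\begin{lemma}\label{lem:tame}
At most $3m$ pairs of distinct arcs are not tame.
\end{lemma}

We first record the consequence that we will use.

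\begin{corollary}\label{cor:orient}
There is a set $\mathcal O\subset P\times P$, containing at most one ordering of each segment, such that both of the following hold.
\begin{itemize}
\item If $(a,b)\in\mathcal O$ then the arc containing $b$ is monotone from $a$.
\item In all but $64n^3/\sqrt m$ repetitions, both segments have an ordering in $\mathcal O$.
\end{itemize}
\end{corollary}

\begin{proof}
Every segment joining a tame pair of arcs can be ordered as required, and we let $\mathcal O$ contain one such ordering of each. The set $G$ of remaining segments is a union of at most $4m$ blocks, one for each arc and one for each pair that is not tame. A block lives on at most $4n/m$ points, so has energy at most $(4n/m)^3$ by Lemma \ref{lem:LT}. The triangle inequality in $\ell^2$ gives
\[
E(G)^{1/2}\le 4m(4n/m)^{3/2}=32n^{3/2}/\sqrt m,
\]
and we apply \eqref{eq:discard}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tame}]
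For a side $e$ of the polygon, directed anticlockwise from $p$ to $p'$, put
\[
h_e(x)=|x-p|^2-|x-p'|^2 .
\]
This affine function vanishes on the perpendicular bisector of $e$, which meets the boundary of the polygon in exactly two points. So as we walk anticlockwise round the boundary from the midpoint of $e$, the function $h_e$ is first positive, then zero at one point, and then negative.

For an arc $I$, let $\widehat I$ be the boundary path from its first vertex to its last. We call the sides in this path the sides of $I$. Let $\pi_I$ be the complementary path, running anticlockwise from the last vertex of $I$ to the first. Taking $e$ over the sides of $I$, define
\[
M_I=\{x\in\pi_I:\ \min_e h_e(x)\le 0\le\max_e h_e(x)\}.
\]
The first inequality defines a closed final part of $\pi_I$ and the second a closed initial part. Hence $M_I$ is a closed subpath. The arc $I$ is monotone from every point of $\pi_I\setminus M_I$.

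If $\{I,J\}$ is not tame, then $\widehat J$ meets $M_I$ and $\widehat I$ meets $M_J$. For each $I$ there are at most two arcs $J$ such that $\widehat J$ meets $M_I$ without being contained in it, since $\widehat J$ must then contain an end of $M_I$. Call $\{I,J\}$ \emph{tangled} if $\widehat J\subseteq M_I$ and $\widehat I\subseteq M_J$. It remains to show that there are at most $m$ tangled pairs.

Suppose that $\widehat J\subseteq M_I$. Applying the definition of $M_I$ at the last point of $\widehat J$, we find a side $e$ of $I$ with $h_e\ge0$ on all of $\widehat J$. Applying it at the first point, we find a side $e'$ of $I$ with $h_{e'}\le 0$ on all of $\widehat J$.

Label the arcs cyclically by the residues modulo $m$. If there are more than $m$ tangled pairs, then two of them have the same sum of labels. These correspond to parallel chords of a regular $m$-gon. So there are four distinct arcs $I_1,I_2,I_3,I_4$, in anticlockwise order, with $\{I_1,I_4\}$ and $\{I_2,I_3\}$ tangled. By the previous paragraph we can choose a side $e_i$ of each $I_i$, with midpoint $x_i$, so that
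\[
h_{e_1}(x_4)\ge0,\qquad h_{e_2}(x_3)\le0,\qquad h_{e_3}(x_2)\ge0,\qquad h_{e_4}(x_1)\le0 .
\]
The points $x_1,\dots,x_4$ form a convex quadrilateral. Take indices modulo $4$, and let $\beta_i$ and $\gamma_i$ be the angles from the direction of $e_i$ to $x_{i+1}-x_i$ and $x_{i-1}-x_i$ respectively. Then $0<\beta_i<\gamma_i<\pi$, and the angle of the quadrilateral at $x_i$ is $\gamma_i-\beta_i$. The four inequalities say that $\gamma_1,\gamma_3\le\pi/2$ and $\beta_2,\beta_4\ge\pi/2$. So all four angles of the quadrilateral are acute, which is impossible.
\end{proof}

\section{Monotone Arcs Give Many Rich Actions}\label{sec:actions}

In this section we attach an affine map to almost every repetition, and show that these maps supply the rich actions we need. See Proposition \ref{prop:actions}. Here and in Section \ref{sec:circles} we fix $0<\varepsilon<1/2$ and set
\[
m=\lceil\varepsilon^{-2}\rceil,\qquad L=\lceil m/\varepsilon\rceil,\qquad \alpha=\frac{\varepsilon}{16L^4}.
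\]
We assume that $n$ is large in terms of $\varepsilon$, and implied constants may depend on $\varepsilon$.

\subsection{Grouping Repetitions Into Frames}

We write the repetitions that survive Corollary \ref{cor:orient} as quadruples $(a,b,c,d)$ with $(a,b),(c,d)\in\mathcal O$ and $|ab|=|cd|$.

Fix $a$, $c$ and two arcs $J$, $J'$. List the quadruples $(a,b,c,d)$ with $b\in J$ and $d\in J'$ in order of increasing length, and let their second and fourth entries be
\[
(b_1,d_1),\ (b_2,d_2),\ \dots,\ (b_s,d_s).
\]
If the list is not empty, then $J$ is monotone from $a$ and $J'$ is monotone from $c$. So the lengths are distinct, and both sequences $(b_i)$ and $(d_i)$ are strictly monotone in the numbering of $P$.

\begin{definition}
The quadruple $(a,b_i,c,d_i)$ is \emph{crowded} if $i\le s-2$, the numbers of $b_i$ and $b_{i+2}$ differ by at most $L$, and the numbers of $d_i$ and $d_{i+2}$ differ by at most $L$. Its \emph{frame} is then $(b_i,b_{i+1},b_{i+2};d_i,d_{i+1},d_{i+2})$.
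\end{definition}

The set of crowded quadruples is preserved by exchanging $(a,b)$ with $(c,d)$.

\begin{lemma}\label{lem:frames}
All but $73\varepsilon n^3$ repetitions are crowded quadruples, and there are at most $16L^4n^2$ frames. For each frame $(b,b',b'';d,d',d'')$ there is an invertible affine map $\varphi$ of $\R^2$ such that every quadruple $(a,b,c,d)$ with this frame has $c=\varphi(a)$.
\end{lemma}

\begin{proof}
In one list, the differences between the numbers of $b_i$ and $b_{i+2}$ have sum at most $2|J|\le4n/m$. So at most $4n/(mL)$ of them exceed $L$, and the same holds for the $d_i$. As there are $n^2m^2$ lists, the number of quadruples that are not crowded is at most
\[
n^2m^2\left(2+\frac{8n}{mL}\right)\le 8\varepsilon n^3+O(n^2).
\]
Corollary \ref{cor:orient} discarded at most $64\varepsilon n^3$ repetitions, so the first claim follows. A frame has at most $n^2$ choices for $(b,d)$, and then at most $2L$ choices for each other entry.

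A quadruple with the given frame satisfies $|ab|=|cd|$, $|ab'|=|cd'|$ and $|ab''|=|cd''|$. Hence
\[
\big(|ab'|^2-|ab|^2,\ |ab''|^2-|ab|^2\big)=\big(|cd'|^2-|cd|^2,\ |cd''|^2-|cd|^2\big).
\]
The left side is an invertible affine function of $a$, because $b,b',b''$ are not collinear. In the same way, the right side is an invertible affine function of $c$. This defines $\varphi$.
\end{proof}

So the quadruples with a given frame have distinct first entries $a$, and these are all zeros of the polynomial
\begin{equation}\label{eq:q}
q(x)=|x-b|^2-|\varphi(x)-d|^2,
\end{equation}
which has degree at most two.

\subsection{From Frames to Isometries}

Two distinct non-degenerate conics share at most four points. By inclusion--exclusion, for fixed $\beta>0$ and large $n$,
\begin{equation}\label{eq:fewconics}
\text{at most $2/\beta$ non-degenerate conics contain $\beta n$ or more points of $P$.}
\end{equation}
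The following is our replacement for the first step of \cite{MP}.

\begin{proposition}\label{prop:actions}
Let $X\subseteq P$ have fewer than $\alpha n$ points on each circle. Suppose that at least $3\varepsilon n^3$ crowded quadruples $(a,b,c,d)$ have $a\in X$. Then there are at least $\varepsilon n$ isometries which each map at least $\alpha n$ points of $X$ into $P$.
\end{proposition}

The only obstacle is that $q$ may define a conic other than a circle. We deal with this using the next lemma, whose proof is a calculation that we postpone.

\begin{lemma}\label{lem:conic}
Let $\Gamma$ and $\Gamma'$ be non-degenerate real conics, where $\Gamma$ is not a circle. There are at most four invertible affine maps $\varphi$ with $\varphi(\Gamma)=\Gamma'$ for which some points $b,d$ satisfy
\begin{equation}\label{eq:ivory}
|x-b|^2=|\varphi(x)-d|^2\quad\text{for all }x\in\Gamma .
\end{equation}
Moreover, $d$ is determined by $\varphi$ and $b$.
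\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:actions}]
Consider only the crowded quadruples with $a\in X$. Frames having fewer than $\alpha n$ of them account for at most $16L^4n^2\cdot\alpha n=\varepsilon n^3$. We discard these. In each remaining frame, $q$ vanishes at $\alpha n$ or more points of $X$, all of which $\varphi$ maps into $P$.

Suppose first that $q$ is not identically zero. No three points of $X$ are collinear, so the zero set $\Gamma$ of $q$ is a non-degenerate conic. By assumption it is not a circle. Both $\Gamma$ and $\Gamma'=\varphi(\Gamma)$ contain at least $\alpha n$ points of $P$. By \eqref{eq:fewconics} and Lemma \ref{lem:conic}, there are $O(1)$ possibilities for $(\Gamma,\Gamma',\varphi)$. Given these, the points $a$ and $b$ determine $c$ and $d$. So this case accounts for only $O(n^2)$ quadruples.

Therefore at least $\varepsilon n^3$ quadruples belong to remaining frames with $q\equiv0$. In such a frame the quadratic part of $q$ shows that $\varphi$ is an isometry, and $q(b)=0$ shows that $d=\varphi(b)$. So the quadruple is $(a,b,\varphi(a),\varphi(b))$. One isometry gives at most $n^2$ quadruples of this form, and so at least $\varepsilon n$ different isometries occur.
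\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conic}]
We may assume that the conics have the same affine type. We parametrise $\Gamma$ as below, and $\Gamma'$ in the same way using $o',u',v'$. The map $\varphi$ is determined by its effect on the parameter.

For parabolas write $x=o+tu+t^2v$ with $u\perp v$. Then $\varphi$ acts by $t\mapsto\lambda t+\mu$ with $\lambda\ne0$. The polynomial $|x-b|^2$ has leading term $|v|^2t^4$ and no cubic term. So \eqref{eq:ivory} gives $\lambda^4|v'|^2=|v|^2$ and $\mu=0$, leaving at most two maps.

For hyperbolas write $x=o+tu+t^{-1}v$. Then $\varphi$ acts by $t\mapsto\lambda t$ or by $t\mapsto\lambda/t$. In each case the coefficient of $t^2$ in \eqref{eq:ivory} determines $\lambda^2$, leaving at most four maps.

For ellipses write $x=o+u\cos t+v\sin t$ with $u\perp v$. Then $\varphi$ acts by $t\mapsto\pm t+\mu$. The terms of frequency two in \eqref{eq:ivory} give
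\[
(|u|^2-|v|^2)\cos2t=(|u'|^2-|v'|^2)\cos(\pm2t+2\mu).
\]
As $\Gamma$ is not a circle, the left side is not zero. So for each sign $2\mu$ is determined modulo $2\pi$, leaving at most four maps.

Finally, $\varphi$ and $b$ determine the distance from $d$ to every point of $\Gamma'$, and hence determine $d$.
\end{proof}

\section{Rich Actions Give Concentric Circles}\label{sec:circles}

We now prove Theorem \ref{thm:structure}. The main input is the following part of \cite[Theorem 1.6]{MP}. Its proof passes from rich motions to large energy in the affine group, and from there to a coset of an abelian subgroup. A \emph{rigid motion} is an orientation-preserving isometry.

\begin{theorem}[Mansfield--Passant]\label{thm:MP}
For all $C_1,C_2>0$ there are $c,\gamma>0$ with the following property. Let $X\subset\R^2$ be a sufficiently large finite set, and suppose that at least $C_1|X|$ rigid motions $\theta$ satisfy $|X\cap\theta X|\ge C_2|X|$. Then some line contains at least $c|X|^\gamma$ points of $X$, or some circle contains at least $c|X|$ points of $X$.
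\end{theorem}

The isometries from Proposition \ref{prop:actions} map $X$ into $P$, rather than into itself. We correct this by composing them in pairs, as in the work of Elekes \cite{El} and in \cite[Section 3]{MP}.

\begin{corollary}\label{cor:richcircle}
There is a $\delta_1>0$, depending only on $\varepsilon$, such that in all but $6\varepsilon n^3$ crowded quadruples both $a$ and $c$ lie on $\delta_1$-rich circles.
\end{corollary}

\begin{proof}
Let $c_0$ be the constant $c$ of Theorem \ref{thm:MP} for $C_1=\alpha^2\varepsilon/4$ and $C_2=\alpha^2/2$. Put $\delta_1=\min(\alpha,c_0\alpha)$, and let $X$ be the set of points of $P$ on no $\delta_1$-rich circle. Every circle contains fewer than $\delta_1n$ points of $X$. By symmetry, it is enough to show that fewer than $3\varepsilon n^3$ crowded quadruples have $a\in X$.

Suppose not. Proposition \ref{prop:actions} gives a set $S$ of at least $\varepsilon n/2$ isometries, all with the same orientation, such that $Y_g=P\cap gX$ has at least $\alpha n$ points for each $g\in S$. In particular $\alpha n\le|X|\le n$. By Cauchy--Schwarz,
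\[
\sum_{g,h\in S}|Y_g\cap Y_h|\ge\frac1n\Big(\sum_{g\in S}|Y_g|\Big)^2\ge\alpha^2|S|^2n .
\]
So there is an $h\in S$ such that $|Y_g\cap Y_h|\ge\alpha^2n/2$ for at least $\alpha^2|S|/2\ge C_1|X|$ choices of $g$. For these $g$, the maps $\theta=h^{-1}g$ are distinct rigid motions with
\[
|X\cap\theta X|=|hX\cap gX|\ge C_2|X|.
\]
A line contains at most two points of $X$. Theorem \ref{thm:MP} therefore gives a circle with at least $c_0|X|\ge\delta_1n$ points of $X$, a contradiction.
\end{proof}

It remains to locate $b$ and $d$, which we do by returning to the frames.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Put $\delta=\varepsilon\delta_1^2/16$. Fix $\delta_1$-rich circles $C$ and $D$, with centres $o,o'$ and radii $\rho,\rho'$. By \eqref{eq:fewconics} there are at most $4/\delta_1^2$ choices of $(C,D)$. We consider the crowded quadruples with $a\in C$ and $c\in D$.

Frames having at most four of these account for $O(n^2)$ quadruples, which we discard. In any other frame the ellipse $\varphi(C)$ shares five points with $D$, so $\varphi(C)=D$. The polynomial \eqref{eq:q} vanishes at five points of $C$, so it vanishes on $C$. Thus the distances from $b$ to the points of $C$ fill the same interval as the distances from $d$ to the points of $D$. Writing $\sigma=|ob|$ and $\sigma'=|o'd|$ and comparing the ends of this interval, we obtain
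\[
\rho+\sigma=\rho'+\sigma',\qquad|\rho-\sigma|=|\rho'-\sigma'|.
\]
Hence $\{\rho,\sigma\}=\{\rho',\sigma'\}$.

If $\sigma$ or $\sigma'$ is zero then both are, so $b=o$ and $d=o'$. This gives at most $n^2$ quadruples, which we also discard. Otherwise let $C'$ be the circle about $o$ through $b$, and let $D'$ be the circle about $o'$ through $d$. If both are $\delta$-rich, then the segments $ab$ and $cd$ have a common type.

We count the quadruples for which $D'$ is not $\delta$-rich. There are at most $n^2$ choices of $(a,b)$, and these determine $\sigma'$ and hence $D'$. There are then fewer than $\delta n$ choices of $d$. Since $d\ne o'$, at most two points $c\in D$ satisfy $|cd|=|ab|$. This gives at most $2\delta n^3$ quadruples, and the same count applies to $C'$. Summing over $(C,D)$, we have lost at most
\[
\frac{4}{\delta_1^2}\cdot4\delta n^3+O(n^2)=\varepsilon n^3+O(n^2)
\]
quadruples. Together with Lemma \ref{lem:frames} and Corollary \ref{cor:richcircle}, this shows that at most $81\varepsilon n^3$ repetitions lack a common type. Rescaling $\varepsilon$ completes the proof.
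\end{proof}

\section{Structure in $P$}\label{sec:structure}

We first show that a set of nearly maximal energy lies almost entirely on one circle, and then that it is almost a regular polygon. The last subsection removes the remaining error. We write $y_+=\max(y,0)$.

\subsection{Reduction to One Circle}

\begin{proposition}\label{prop:onecircle}
Let $\varepsilon>0$, let $n$ be sufficiently large, and let $\mu n$ be the largest number of points of $P$ on a circle. Then both of the following hold.
\begin{itemize}
\item $\displaystyle\sum_t r(t)\,(r(t)-n)_+\le\varepsilon n^3$.
\item $\displaystyle E(P)\le\Big(\frac12-\frac{(1-\mu)^2}{4}+\varepsilon\Big)n^3$.
\end{itemize}
\end{proposition}

Corollary \ref{cor:heavy} follows from the first statement, since a distance occurring more than $(1+\eta)n$ times contributes at least $\eta n^2$ to the sum.

\begin{proof}
Apply Theorem \ref{thm:structure} with $\varepsilon/2$. By \eqref{eq:fewconics}, only $O(1)$ points lie on more than one $\delta$-rich circle. By Lemma \ref{lem:LT} and \eqref{eq:discard}, they take part in $O(n^{5/2})$ repetitions. We ignore these points, so that each remaining segment has at most one type. Let $r_\tau(t)$ count the remaining segments of type $\tau$ and length $t$. Then
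\begin{equation}\label{eq:types}
\sum_t\Big(r(t)^2-\sum_\tau r_\tau(t)^2\Big)\le\varepsilon n^3,
\end{equation}
and every term of the outer sum is non-negative.

Let $x_\rho n$ be the number of remaining points whose rich circle has radius $\rho$, so that $\sum_\rho x_\rho\le1$. A point on a circle has at most two points at a given distance on any given concentric circle. Hence, for $\rho\ne\sigma$,
\[
r_{\{\rho,\rho\}}(t)\le x_\rho n,\qquad
r_{\{\rho,\sigma\}}(t)\le2\min(x_\rho,x_\sigma)n\le(x_\rho+x_\sigma)n .
\]
In particular $r_\tau(t)\le n$ for every type. So $\sum_\tau r_\tau(t)^2\le nr(t)$, and the first statement follows from \eqref{eq:types}.

There are at most $\frac12x_\rho\min(x_\rho,\mu)n^2$ segments of type $\{\rho,\rho\}$, and at most $x_\rho x_\sigma n^2$ of type $\{\rho,\sigma\}$. Therefore
\[
\frac1{n^3}\sum_{t,\tau}r_\tau(t)^2
\le\frac12\sum_\rho x_\rho^2\min(x_\rho,\mu)+\sum_{\rho<\sigma}x_\rho x_\sigma(x_\rho+x_\sigma)
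\le\sum_\rho x_\rho\,g(x_\rho),
\]
where $g(x)=\frac12x\min(x,\mu)+x(1-x)$. For $0\le x\le1$ we have
\[
g(x)=\frac12-\frac{(1-x)^2+x(x-\mu)_+}{2}
\le\frac12-\frac{(1-x)^2+(x-\mu)_+^2}{2}
\le\frac12-\frac{(1-\mu)^2}{4},
\]
using $(1-x)+(x-\mu)_+\ge1-\mu$ in the last step. With \eqref{eq:types}, this gives the second statement.
\end{proof}

\subsection{Tools on the Circle}

We identify $\R^2$ with $\C$, so that the unit circle is a multiplicative group. For a finite subset $A$ of the unit circle, put $w(u)=|A\cap uA|$. If $u\ne\pm1$, then $w(u)=w(u^{-1})$ is the number of segments of $A$ of length $|1-u|$. Also $w(-1)$ is twice the number of diameters. Hence
\begin{equation}\label{eq:mult}
\sum_u w(u)^2\ge2E(A).
\end{equation}
The next lemma is a standard fact going back to Fournier \cite{Fo}. We give the short proof.

\begin{lemma}\label{lem:coset}
Let $|A|=k$ and $0\le\eta\le1/100$. If $\sum_uw(u)^2\ge(1-\eta)k^3$, then some coset of a subgroup of order at most $(1+15\eta)k$ contains at least $(1-10\eta)k$ points of $A$.
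\end{lemma}

\begin{proof}
Since $\sum_uw(u)=k^2$, we have $\sum_uw(u)(k-w(u))\le\eta k^3$. Let $H=\{u:w(u)\ge0.9k\}$, a symmetric set containing $1$. Then
\[
\sum_{u\notin H}w(u)\le10\eta k^2,\qquad\sum_{u\in H}(k-w(u))\le2\eta k^2,
\]
which give $(1-10\eta)k\le|H|\le(1+2\eta)k$. On $K=HH$ we have $w\ge0.8k$, so $|K\setminus H|\le13\eta k$. Thus $|K|\le(1+15\eta)k<\frac32|H|$.

If $u=gh^{-1}$ with $g,h\in H$, then $gH$ and $hH$ both lie in $K$, and so $|uH\cap H|=|gH\cap hH|>|H|/2$. It follows that $uH$ meets $vH$ for all $u,v\in K$, so that $uv^{-1}\in K$. Hence $K$ is a subgroup. Finally, summing over the cosets $K'$ of $K$,
\[
\sum_{K'}|A\cap K'|^2=\sum_{u\in K}w(u)\ge(1-10\eta)k^2 ,
\]
so one coset contains at least $(1-10\eta)k$ points of $A$.
\end{proof}

We must also know that a point outside a regular polygon rarely reproduces its distances. For this we use the following theorem from \cite{BS}.

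\begin{theorem}[Beukers--Smyth]\label{thm:BS}
Let $F\in\C[z^{\pm1},u^{\pm1}]$ have a Newton polygon of area $V>0$. Then either $F(z,u)=0$ has at most $22V$ solutions in roots of unity, or $F$ has a factor $z^pu^q-\omega$, where $\omega$ is a root of unity and $p,q$ are integers, not both zero.
\end{theorem}

\begin{lemma}\label{lem:stray}
Let $R$ be the set of $N$th roots of unity, and let $T$ be its set of non-zero distances. If $x\notin R\cup\{0\}$, then at most $44$ points $z\in R$ satisfy $|x-z|\in T$.
\end{lemma}

\begin{proof}
Such a point satisfies $|x-z|=|1-u|$ for some $u\in R$. If $|x|=1$, this gives $x=zu^{\pm1}\in R$, which is excluded. If $|x|\ne1$, we write the equation as
\[
F(z,u)=u+u^{-1}-\bar xz-xz^{-1}+|x|^2-1=0 .
\]
The Newton polygon of $F$ has area $2$, so by Theorem \ref{thm:BS} it is enough to rule out a binomial factor. Such a factor would make $F(\lambda y^k,\lambda'y^l)$ vanish identically in $y$, for some non-zero $\lambda,\lambda'$ and integers $(k,l)\ne(0,0)$. If $|k|\ne|l|$, the term of highest degree in $y$ cannot cancel. If $|k|=|l|$, the constant term is $|x|^2-1\ne0$.
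\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the theorem fails. By \eqref{eq:polygon}, there is a sequence of sets $P$ in convex position, none a regular polygon, with $n=|P|\to\infty$ and
\begin{equation}\label{eq:assume}
E(P)\ge\frac{n^2(n-1)}2-\frac{n^2}4 .
\end{equation}
All asymptotic notation below refers to this sequence.

By Proposition \ref{prop:onecircle}, some circle contains a subset $A\subseteq P$ of size $(1-o(1))n$. We take it to be the unit circle. Lemma \ref{lem:LT} and \eqref{eq:discard} give $E(A)\ge(\frac12-o(1))n^3$. By \eqref{eq:mult} and Lemma \ref{lem:coset}, we may rotate so that the set $R$ of $N$th roots of unity, for some $N$, satisfies
\[
i=|P\setminus R|=o(n),\qquad j=|R\setminus P|=o(n).
\]
As $P$ is not a regular polygon, $i$ and $j$ are not both zero. Put $B=P\cap R$, and let $T$ be the set of distances of $R$. The origin is interior to the convex hull of $B$, so it is not in $P$.

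Suppose first that $i\ge1$. Let $G$ be the set of segments with an end in $P\setminus R$, and let $r_B(t)$ count the segments of $B$ of length $t$. Then
\[
E(P)=E(B)+2\sum_tr_B(t)r_G(t)+E(G).
\]
The function $r_B$ is supported on $T$ and is at most $|B|=n-i$. So
\[
E(B)\le(n-i)\binom{n-i}2=\frac{n^2(n-1)}2-\Big(\frac32-o(1)\Big)in^2 .
\]
By Lemma \ref{lem:stray}, at most $44i+i^2/2$ members of $G$ have length in $T$. Hence the middle term is at most $88in+i^2n$.

There are at most $in$ segments between $P\setminus R$ and $B$. Each length occurs at most $2i$ times among them, since $0\notin P$, so their energy is at most $2i^2n$. The segments inside $P\setminus R$ have energy at most $i^3$ by Lemma \ref{lem:LT}. Thus $E(G)\le2(2i^2n+i^3)\le6i^2n$. As $i=o(n)$, we conclude that
\[
E(P)\le\frac{n^2(n-1)}2-\Big(\frac32-o(1)\Big)in^2,
\]
which contradicts \eqref{eq:assume}.

Now suppose that $i=0$, so that $j\ge1$ and $N=n+j$. We have $r(t)\le n$ for all $t$, and
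\[
E(P)=\frac{n^2(n-1)}2-\sum_{t\in T}r(t)(n-r(t)),\qquad
\sum_{t\in T}(n-r(t))=n\Big\lfloor\frac N2\Big\rfloor-\binom n2 .
\]
If $N$ is odd, the last quantity is $nj/2\ge n/2$, and $r(t)\ge N-2j=n-j$ for every $t\in T$. If $N$ is even, it is $n(j+1)/2\ge n$, and $r(t)\ge N/2-j=(n-j)/2$ for every $t\in T$. In both cases
\[
\sum_{t\in T}r(t)(n-r(t))\ge\frac{n(n-j)}2>\frac{n^2}4,
\]
again contradicting \eqref{eq:assume}.
\end{proof}

\end{document}
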